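# A short proof of generic irreducibility for Bloch varieties of periodic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faust and Liu proved that the dispersion polynomial of a periodic graph with at least two vertex orbits is irreducible for generic edge weights and potentials if and only if the graph is nontrivial and its quotient is connected. We give a short, self-contained proof. After a rescaling of the Floquet variables, an edge can be degenerated to a one-way edge. The limiting polynomial has the form $r(\lambda)-z^a s(\lambda)$ and is irreducible by Eisenstein's criterion.

## 1. The theorem

Let $\Gamma$ be a graph on which $\mathbb Z^d$ acts freely, with finitely many orbits of vertices and of edges. As in [FL26], assume that there are $n\ge2$ vertex orbits. The *quotient graph* has these orbits as its vertices, two being adjacent when an edge of $\Gamma$ joins them. A *fundamental domain* is a set $W=\{w_1,\dots,w_n\}$ containing one vertex from each orbit. We call $\Gamma$ *trivial* if some fundamental domain has no edge to its complement.

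A *labeling* assigns a potential $v_i\in\mathbb C$ to each vertex orbit and a weight in $\mathbb C$ to each orbit of undirected edges. Labelings form an affine space, and a property holds *generically* if it holds on a nonempty Zariski-open subset of that space. Writing $e(\cdot,\cdot)$ for the weights and $z^a=z_1^{a_1}\cdots z_d^{a_d}$, define the *Floquet matrix* and the *dispersion polynomial* by

$$
L(z)_{ij}=v_i\delta_{ij}+\sum_{a\in\mathbb Z^d:\ w_i\text{ adjacent to }w_j+a} e(w_i,w_j+a)\,z^a,
\qquad
D(z,\lambda)=\det(\lambda I-L(z)).
$$

Thus $D$ lies in $\mathbb C[z^{\pm},\lambda]=\mathbb C[z_1^{\pm1},\dots,z_d^{\pm1},\lambda]$ and is monic of degree $n$ in $\lambda$. (The convention of [FL26] differs by the factor $(-1)^n$.) Changing $W$ conjugates $L(z)$ by a diagonal matrix of monomials, so $D$ does not depend on $W$. The *Bloch variety* is the zero set of $D$ in $(\mathbb C^*)^d\times\mathbb C$.

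**Theorem** (Faust–Liu [FL26, Theorem 1.1 and Corollary 1.2]). *The following are equivalent.*

- (a) *The quotient graph is connected and $\Gamma$ is nontrivial.*
- (b) *$D$ is generically irreducible in $\mathbb C[z^\pm,\lambda]$.*
- (c) *The Bloch variety is generically irreducible.*

## 2. Earlier proofs, and what is new

I know of two earlier proofs.

Faust and Liu [FL26] show that irreducibility is an open condition and reduce to a spanning tree with one extra edge. This gives a polynomial $r(\lambda)+s(\lambda)(x^m+x^{-m})$. The main work, in their Sections 5–8, is to classify its possible factorizations into three types and to exclude each type. One exclusion uses resultants and a theorem from their paper on flat bands [FL25, Theorem 8.1]. Another splits into three subcases and uses an induction on coefficients.

Li [Li26] proves a stronger result, which implies the Theorem: a characterization of the fixed nonzero edge weights for which $D$ is reducible for every potential. Li's proof uses both lemmas of Section 3 below. It then shows that the monodromy group of the eigenvalues is $S_n$, continues factors analytically to show that $D$ splits into linear factors, and shows that splitting passes to principal submatrices.

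**What is new here is the proof of (a)⇒(b).** We keep the reduction to a tree with one extra edge, but we never study factorizations of the resulting polynomial. Instead we observe that, although edge weights are symmetric, rescaling $z$ lets us switch off one direction of the extra edge while keeping the other. Eisenstein's criterion applies to the limit, and openness carries irreducibility back to symmetric weights.

The gain is visible in a small example. The two-way polynomial

$$\lambda^2-2-(x^2+x^{-2})=(\lambda-x-x^{-1})(\lambda+x+x^{-1})$$

factors, although $\lambda^2-2$ has simple roots. A one-way polynomial $r(\lambda)-x^m s(\lambda)$ never factors when $r$ is nonconstant, has simple roots and is coprime to $s$.

Steps 2 and 3 of Section 4 replace all of the argument in Sections 5–8 of [FL26], together with the flat-band theorem it relies on. No monodromy or analytic continuation is needed. The fixed-weight results [FL26, Theorem 4.1] and [Li26, Theorem 1.1] are neither used nor reproved.

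The individual tools are known.

- Lemma 1 is [FL26, Theorem 2.1], a Laurent version of the classical fact that reducible forms make up a closed set. We prove it by the same projective argument, without Newton polytopes.
- Lemma 2 is essentially [Li26, Lemma 5.1]; see also [A23, §5]. We include its proof.
- Lanneau and Liechti apply Eisenstein's criterion to characteristic polynomials in which a power of a variable occurs in one diagonal entry; see [LL22] and [LL24, §3].
- Rescaling $z$ is an imaginary shift of the quasimomentum. That such a shift makes hopping asymmetric is familiar from the Hatano–Nelson model [HN96].

## 3. Two lemmas

We use three textbook facts; see [La, Ch. IV, §§2–3] and [Sh, Ch. I, §5.2]. Here $R$ is a unique factorization domain.

- **Gauss's lemma.** If $f\in R[t]$ is a product of two polynomials over the fraction field of $R$, then it is a product of two polynomials of the same degrees in $R[t]$.
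- **Eisenstein's criterion.** Let $f\in R[t]$ have positive degree and coefficients with no common prime factor. Suppose that some prime divides all coefficients except the leading one, and that its square does not divide the constant coefficient. Then $f$ is irreducible in $R[t]$.
- **Closed images.** The image of a complex projective variety under a morphism is Zariski closed.

"Monic" always means monic in $\lambda$. The leading coefficient of any factor of a monic element of $\mathbb C[z^\pm,\lambda]$ is a unit. So a monic element is reducible exactly when it is a product of two monic factors of positive degree in $\lambda$.

**Lemma 1.** *Let $f_\xi\in\mathbb C[z^\pm,\lambda]$ be monic of degree $n$ and depend polynomially on $\xi\in\mathbb C^k$. Then the set of $\xi$ for which $f_\xi$ is irreducible is Zariski open.*

*Proof.* Choose a monomial $z^b$ and an integer $N$ such that every $z^bf_\xi$ is a polynomial in $(z,\lambda)$ of total degree at most $N$. Let $U$ be the space of polynomials of total degree at most $N$ and of degree less than $n$ in $\lambda$. Let $U'$ be the space of all polynomials of total degree at most $2N$.

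By Gauss's lemma over $\mathbb C[z]$, $f_\xi$ is reducible if and only if $z^bf_\xi=gh$ for some $g,h\in U$. Equivalently, $[z^bf_\xi]$ lies in the image of the multiplication morphism

$$\mathbb P(U)\times\mathbb P(U)\longrightarrow\mathbb P(U'),\qquad([g],[h])\longmapsto[gh].$$

This image is closed, and hence so is its preimage under the morphism $\xi\mapsto[z^bf_\xi]$. ∎

**Lemma 2.** *Let $T$ be the adjacency matrix of a tree on $\{1,\dots,n\}$, and let $v_1,\dots,v_n\in\mathbb C$ be algebraically independent over $\mathbb Q$. Put $H=\operatorname{diag}(v_1,\dots,v_n)+T$. Then $r(\lambda)=\det(\lambda I-H)$ is irreducible over $K=\mathbb Q(v_1,\dots,v_n)$.*

*Proof.* Let $P(y)=\det(\operatorname{diag}(y_1,\dots,y_n)-T)$, and suppose that $P=gh$ with $g,h\in\mathbb Q[y]$ nonconstant. Since $P$ has degree one in each variable, each variable occurs in exactly one factor. The tree is connected, so it has an edge $ij$ with $y_i$ occurring in $g$ and $y_j$ in $h$.

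Take the leading coefficient of both sides of $P=gh$ in each of the other $n-2$ variables in turn. On the left, each step deletes the corresponding row and column. We obtain an identity

$$y_iy_j-1=g_1(y_i)\,h_1(y_j).$$

This is impossible: $g_1$ must have degree one, and substituting its root for $y_i$ makes only the right side vanish identically.

So $P$ is irreducible in $\mathbb Q[y]$, and hence in $\mathbb Q[y,\lambda]$. By algebraic independence, the substitution $y_i\mapsto\lambda-v_i$ is a ring isomorphism $\mathbb Q[y,\lambda]\to\mathbb Q[v_1,\dots,v_n][\lambda]$. It sends $P$ to $r$. By Gauss's lemma, $r$ is irreducible over $K$. ∎

## 4. Proof of the Theorem

### (a) implies (b)

By Lemma 1, it suffices to find one labeling for which $D$ is irreducible.

**Step 1: a tree and one more edge.** Choose a spanning tree of the quotient graph. Lift it to $\Gamma$ one edge at a time, translating each new edge so that it starts at a vertex already chosen. The result is a tree in $\Gamma$ whose vertex set $W=\{w_1,\dots,w_n\}$ is a fundamental domain. Let $T$ be its adjacency matrix, and take $v_1,\dots,v_n$, $H$, $r$ and $K$ as in Lemma 2.

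Since $\Gamma$ is nontrivial, it has an edge $\{w_p,w_q+a\}$ with $a\ne0$. We allow $p=q$. This edge and the tree edges lie in pairwise distinct orbits, because a nonzero translate of a tree edge does not meet $W$.

Use the potentials $v_i$. Give weight $1$ to the orbits of the tree edges, weight $\varepsilon$ to the orbit of the extra edge, and weight $0$ to all other orbits. With $E_{pq}$ denoting a matrix unit, the dispersion polynomial of this labeling is

$$D_\varepsilon=\det\bigl(\lambda I-H-\varepsilon z^aE_{pq}-\varepsilon z^{-a}E_{qp}\bigr).$$

**Step 2: make the extra edge one-way.** Let $\varepsilon\neq0$. Since $a\ne0$, there is $c\in(\mathbb C^*)^d$ with $c^a=\varepsilon^{-1}$. The automorphism $z_j\mapsto c_jz_j$ of $\mathbb C[z^\pm,\lambda]$ carries $D_\varepsilon$ to

$$F_\varepsilon=\det\bigl(\lambda I-H-z^aE_{pq}-\varepsilon^2z^{-a}E_{qp}\bigr).$$

This formula defines a monic family depending polynomially on $\varepsilon\in\mathbb C$, including $\varepsilon=0$. If $F_0$ is irreducible, then by Lemma 1 so is $F_\varepsilon$ for some $\varepsilon\ne0$, and therefore so is $D_\varepsilon$. It remains to prove that $F_0$ is irreducible.

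**Step 3: apply Eisenstein's criterion.** Expanding along row $p$ gives

$$F_0=r(\lambda)-z^as(\lambda),$$

where $s\in K[\lambda]$ is the $(p,q)$ cofactor of $\lambda I-H$. In particular $\deg s<n$. By Cramer's rule, for large $|\lambda|$,

$$\frac{s(\lambda)}{r(\lambda)}=\bigl((\lambda I-H)^{-1}\bigr)_{qp}=\sum_{k\ge0}(H^k)_{qp}\,\lambda^{-k-1}.$$

When $k$ is the distance from $q$ to $p$ in the tree, $(H^k)_{qp}=1$. Hence $s\ne0$.

By Lemma 2, $r$ is irreducible of degree $n$ over $K$. So it has no complex root in common with any nonzero polynomial in $K[\lambda]$ of smaller degree. Applying this to $r'$ and to $s$, we see that the roots of $r$ are simple and that none is a root of $s$.

Put $m=a_1^2+\dots+a_d^2\ge1$, and regard

$$r(\lambda)-x^ms(\lambda)$$

as a polynomial in $x$ over $\mathbb C[\lambda]$. Its coefficients are coprime. If $\lambda_0$ is a root of $r$, the prime $\lambda-\lambda_0$ divides $r$ exactly once and does not divide $s$. By Eisenstein's criterion, the polynomial is irreducible in $\mathbb C[x,\lambda]$. By Gauss's lemma, it is irreducible in $\mathbb C(x)[\lambda]$.

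If $F_0$ were a product of two monic factors of positive degree in $\lambda$, substituting $z_j=x^{a_j}$ would give such a factorization of $r-x^ms$ in $\mathbb C(x)[\lambda]$. Therefore $F_0$ is irreducible, and (b) follows.

### The remaining implications

**(b) implies (c).** An irreducible element of the unique factorization domain $\mathbb C[z^\pm,\lambda]$ generates a prime ideal, so its zero set is irreducible.

**(c) implies (a).** Suppose that (a) fails. If the quotient graph is disconnected, then $L(z)$ is block diagonal after reordering $W$. If $\Gamma$ is trivial, then $D$ is a polynomial in $\lambda$ alone, of degree $n\ge2$. In both cases, for every labeling, $D=gh$ with $g,h$ monic of positive degree in $\lambda$.

Write $\mathbf 1=(1,\dots,1)$. The discriminant of $D(\mathbf 1,\lambda)$ is a polynomial in the labeling. It is nonzero when the weights vanish and the potentials are distinct, so it is generically nonzero. Whenever it is nonzero, $g(\mathbf 1,\lambda)$ and $h(\mathbf 1,\lambda)$ have disjoint nonempty sets of roots. The Bloch variety is then the union of its proper closed subsets $\{g=0\}$ and $\{h=0\}$.

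Thus the Bloch variety is generically reducible. Any two nonempty Zariski-open subsets of an affine space meet, so (c) fails. ∎
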